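\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\B{{\bf B}}
\def\T{{\bf T}}
\def\Col{{\bf L}}
\def\EG{{\rm EG}}
\def\MP{{\rm MP}}
\def\O{{\mathcal O}}
\def\m{{\mathfrak m}}
\def\p{{\mathfrak p}}
\def\q{{\mathfrak q}}
\def\pf{\noindent{\em Proof}. }
\def\rk{\noindent{\em Remark}. }
\def\qed{\hfill$\Box$\medskip}

\title{Euclid without Markov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beeson introduced an intuitionistic geometry EG that avoids Markov's principle. He stated that any proposition of Euclid's form provable with that principle is provable without it, once its points are assumed distinct and its angles positive. We show that this is false for EG, and that it requires exactly one further axiom, about isosceles triangles. Over the resulting theory, Markov's principle is conservative for a class of sentences with arbitrarily many alternations of quantifiers, and every true proposition of Euclid's form that calls for no construction is provable.

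We then determine which construction problems this theory solves in the plane. A classical proof together with a unique continuous solution is not enough. The exact condition is that some continuous solution satisfy a system of equations all of whose {\em complex} solutions are constructible, case by case, from the data. Provability is decidable for problems with a unique solution, and undecidable in general.
\end{abstract}

\tableofcontents

\section{Introduction}

Since antiquity, Euclid's propositions have been sorted into theorems, which say that a given figure has some property, and problems, which call for new points to be constructed. Brouwer's attack on elementary geometry \cite{brouwer} concerned a problem, that of intersecting two lines. In the generality in which he posed it, a solution yields Markov's principle (MP), which he rejected. Beeson \cite{BE} replied that Euclid never asks for so much. He set up a theory EG that does not prove MP, and supported its adequacy by a metatheorem, which we shall call the {\em transfer principle}:

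\begin{quote}
{\em A proposition of Euclid's form that is provable in $\EG+\MP$ is provable in $\EG$, when unequal points are read as distinct and non-degenerate angles as positive.}
\end{quote}

We first show that EG does not satisfy this principle. It cannot prove that the legs of an isosceles triangle are positive when the base is (Theorem~\ref{weak}). Let $\EG^+$ be EG with that statement added. Then $\EG^+$ still does not prove MP, and it satisfies the transfer principle for a much wider class of sentences (Theorem~\ref{transfer}). It is therefore the least extension of EG that satisfies the principle.

The transfer principle asks for a constructive proof to begin with. One would prefer to start from ordinary geometry. For Euclid's theorems this can be done, since truth in real space suffices (Theorem~\ref{true}). For his problems there is the obstacle that constructions depend continuously on their data. A follower of Brouwer might hope that there is no other:

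\begin{quote}
{\em Is every classically provable problem that has a continuous solution provable in plane $\EG^+$?}
\end{quote}

The answer is no, even when the solution is unique (Theorem~\ref{mirror}). Our main result, Theorem~\ref{main}, supplies the missing condition. Case distinctions can be removed from a ruler-and-compass solution when it is continuous and remains constructible at all complex points of some system of equations defining it, and only then. We also show that provability is decidable for problems with a unique solution (Theorem~\ref{decide}), while no algorithm decides it for all problems (Theorem~\ref{undecide}).

Several earlier works bear on these results. Beeson \cite{B15,B16} developed geometry with MP, imported classical results by double negation, and showed that existence proofs yield constructions without cases. We reuse both ideas. For ordered rings without a sign test, Lombardi and Mahboubi \cite{LM} obtain the classically valid Horn rules from the Positivstellensatz, and Theorem~\ref{true} is a geometric counterpart. The model behind Theorem~\ref{transfer} follows Kock's observation \cite{kock} that the generic local ring is a field.

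The closest relative of Theorem~\ref{main} that we know is due to Gonz\'alez-Vega, Lombardi and Mah\'e \cite{GLM}. They represent the continuous functions integral over $\R[x_1,\dots,x_n]$ by ``virtual roots'' of all degrees. We have only square roots, and our domains may be singular. Our Lemma~\ref{glue} is in the style of their work, and the conductor argument in Lemma~\ref{cases} is modeled on the theory of seminormal rings \cite{traverso}. Finally, classical ruler-and-compass geometry is undecidable by Ziegler's theorem \cite{ziegler}, while its universal part is decidable; see \cite{makowsky}. Our undecidability result has a different source, the topological theorem of \cite{CKMVW}, which Franek and Kr\v c\'al \cite{FK} applied in a similar way to robust solvability of equations.

\section{Axioms of non-Markovian geometry}

\subsection{The theory EG}

The logic is intuitionistic. The language has equality, strict betweenness $\B$, congruence $ab\equiv cd$, and seven constants, which we call the {\em frame}. MP is the axiom $\neg\neg\B(a,b,c)\to\B(a,b,c)$. Non-strict betweenness, collinearity and distinctness are defined by
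\begin{align*}
\T(a,b,c)&:=\neg(a\ne b\land\neg\B(a,b,c)\land b\ne c),\\
\Col(a,b,c)&:=\neg\neg(\T(c,a,b)\lor\T(a,c,b)\lor\T(a,b,c)),\\
a\#b&:=\exists e\,(\B(e,a,b)\lor\B(a,e,b)\lor\B(a,b,e)).
\end{align*}
A point $u$ is on the ray $ba$ if $\exists e\,(\B(e,b,a)\land\B(e,b,u))$. An angle $abc$ is an {\em apex angle} if there are $u,v$ on the rays $ba,bc$ with $bu\equiv bv$ and $u\#v$. It is {\em positive} if it is an apex angle, a right angle, or congruent to an angle of a right triangle, the vertices being distinct in the last two cases. We write $0<abc<\pi$ if $abc$ is positive and $dbc$ is positive for some $d$ with $\B(a,b,d)$. This formula is built from $\B$ and $\equiv$ by $\land,\lor,\exists$.

The axioms whose conclusion is atomic or absurdity are these:
\begin{itemize}
\item stability of equality and of congruence;
\item Tarski's congruence axioms and five-segment axiom;
\item $\neg\B(a,b,a)$, symmetry, inner transitivity, and connectivity (whose conclusion is an equality);
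\item the lower dimension axiom, which makes the frame an equilateral triangle $\alpha\beta\gamma$ with its midpoints and centroid.
\end{itemize}
The {\em existential axioms} are the following.
\begin{description}
\item[(Ext)] If $ab\equiv AB$ and $A\#B$, there is $e$ with $\T(a,b,e)$ and $be\equiv cd$. If also $cd\equiv CD$ and $C\#D$, there is such an $e$ with $\B(a,b,e)$.
\item[(IP)] If $\B(a,p,c)$, $\B(b,q,c)$, and $0<acb<\pi$ or $0<qpa<\pi$, there is $x$ with $\B(p,x,b)$ and $\B(a,x,q)$.
\item[(OP)] If $\B(a,p,c)$, $\B(b,c,q)$, and $0<baq<\pi$ or $0<abq<\pi$, there is $x$ with $\B(b,p,x)$ and $\B(a,x,q)$.
\item[(E5)] If $\B(p,t,q)$, $\B(s,t,r)$, $pt\equiv qt$, $st\equiv rt$, $pr\equiv qs$, $\B(q,a,r)$ and $0<pqs<\pi$, there is $e$ with $\B(p,a,e)$ and $\B(s,q,e)$.
\item[(LC)] If $a\#b$, $\B(u,a,v)$, $\B(u,c,v)$ and $cu\equiv cv$, there are $x,y$ collinear with $a,b$ such that $cx\equiv cu$, $cy\equiv cu$ and $\B(x,a,y)$. The same holds with $\T$ for $\B$.
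\item[(CC)] Let $c\#C$, let $a,b$ lie on a circle about $c$, and let $u,v,w$ lie on a circle about $C$. If $\T(u,C,v)$, $\T(u,a,v)$ and $\T(C,w,b)$, the circles have a common point.
\end{description}

EG has no upper dimension axiom. A subscript 2, as in $\EG_2$, means that we add the axiom for the plane: three points equidistant from two distinct points are collinear.

\medskip
\rk We refer to the arXiv version of \cite{BE}. Its summary list of axioms contains misprints, and where it differs from the running text we follow the text. Its (E5) has no non-degeneracy hypothesis and is refuted by taking $p=r$ and $q=s$, so we have supplied the hypothesis that the angle be positive. We have also made $\Col$ symmetric, which matters only when $a=b$.

\subsection{Classical reasoning inside EG}

We take two results from the literature. First, $\EG+\MP$ proves that $a\#b$ is equivalent to $a\ne b$, and that $0<abc<\pi$ is equivalent to $\neg\Col(a,b,c)$. It consequently proves the axioms of constructive Tarski geometry \cite[``EG is not too weak'']{BE}. Second, with classical logic those axioms give Tarski's ruler-and-compass geometry \cite{B15}. By the representation theorem \cite{gupta,SST}, the classical models of EG are thus the affine spaces of positive definite inner product spaces, of dimension at least two, over Euclidean ordered fields.

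We use coordinates with $\alpha=(0,0)$, $\beta=(1,0)$ and $\gamma=(1/2,\sqrt3/2)$. Every ordered field has a real closure. Hence a universal statement about distances holds in all classical models if it holds in every $\R^N$. For $\EG_2$, it need only hold in $\R^2$.

\begin{lemma}\label{classical}
Let $\varphi$ and $\psi$ contain no $\forall$, and let $\psi$ be stable, so that $\EG\vdash\neg\neg\psi\to\psi$. If $\varphi\to\psi$ holds in all classical models, then $\EG$ proves it. Likewise for $\EG_2$.
\end{lemma}

\pf By completeness there is a classical proof. Apply Kuroda's translation, which inserts $\neg\neg$ in front and after each $\forall$. Every axiom is the universal closure of a formula without $\forall$, so it implies its translation. We obtain $\neg\neg(\varphi\to\psi)$, and stability gives the result. \qed

A {\em number} is a point collinear with $\alpha=0$ and $\beta=1$. Classically, any polynomial equation or weak inequality between numbers and distances is expressed by an existential formula, using Descartes's constructions. In EG we express it by the double negation of that formula, which is stable. By Lemma~\ref{classical}, we may then verify such relations between points already constructed by ordinary analytic geometry. We shall do so without comment. Only the existence of points, and their distinctness, need intuitionistic proofs.

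\begin{definition}
A {\em closed fact} is a formula $a=b$, $ab\equiv cd$, $\T(a,b,c)$ or $\Col(a,b,c)$, or a weak polynomial inequality over $\Q$ between distances. A {\em fact} is a closed fact or a formula $\B(a,b,c)$. A {\em description} is a formula built from facts by $\land,\lor,\exists$. An {\em atom} is a formula of one of the forms
\[a=b,\quad ab\equiv cd,\quad \T(a,b,c),\quad \Col(a,b,c),\quad \B(a,b,c),\quad a\#b,\quad 0<abc<\pi.\]
\end{definition}

Atoms are descriptions, and so are the hypotheses of the existential axioms. Every description is equivalent to a finite disjunction of existentially quantified conjunctions of facts.

\section{EG is too weak}

Let $\EG^+$ be EG together with
\[a\#b\land ac\equiv bc\ \to\ \exists d\,\B(a,c,d).\tag{Iso}\]
This says that the legs of an isosceles triangle on a positive base can be produced. In the terms of \cite{BE}, it is the non-Markovian interpretation of a formula of Euclidean form.

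\begin{theorem}\label{weak}
$\EG+\MP$ proves {\rm(Iso)}, but $\EG_2$ does not. Moreover, $\EG_2^+$ does not prove $\MP$.
\end{theorem}

\rk The proof of the transfer principle in \cite{BE} passes from a derivation of $\Gamma,\neg P\Rightarrow\bot$ to one of $\Gamma\Rightarrow P$. That step is not available, because the axioms $\Gamma$ involve the negatively defined relation $\T$. The second model below is Beeson's; the first is a variant of it.
\medskip

\pf The hypothesis of (Iso) gives $a\ne c$. With MP we get $a\#c$, and (Ext) supplies $d$.

Let $F$ be a non-Archimedean real closed field and $F_0$ its ring of finite elements. Call an element {\em appreciable} if it is finite and not infinitesimal. We define two Kripke models with two nodes each. The upper node is the classical plane $F^2$. The root has domain $F^2$ in the first model and $F_0^2$ in the second. At the root, equality and congruence have their classical meanings, while $\B(a,b,c)$ holds if it holds classically and $|ab|$ and $|bc|$ are appreciable.

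At the root, $\T$ and $\Col$ have their classical meanings, and $a\#b$ says that $|ab|$ is appreciable. If $0<abc<\pi$ holds there, then $|ba|$, $|bc|$ and the sine of the angle are appreciable. Indeed, each clause in the definition of a positive angle prevents the angle from being infinitesimal.

Axioms with a stable conclusion hold at the root because they hold above it. Symmetry, inner transitivity and the lower dimension axiom are immediate. For (Ext), (LC) and (CC), take the classical witnesses, which are finite if the data are. In the strict form of (LC), both $|xa|$ and $|ay|$ lie between $|ua|$ and $|av|$, so they are appreciable.

In (IP), (OP) and (E5), the given points are at finite distances from each other, so after a translation they are finite. Their standard parts satisfy the same hypotheses and form a non-degenerate figure. The classical witness is finite: in Pasch's axioms it lies on $aq$, and in (E5) we have $|qe|=|pr|\,|qa|/|ar|$. Its standard part is the unique intersection point of the corresponding lines in the standard figure, where the required betweenness relations hold strictly. They therefore hold at the root. So both models satisfy $\EG_2$.

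In the first model, (Iso) fails for $a=\alpha$, $b=\beta$ and $c=(1/2,\omega)$ with $\omega$ infinite. In the second, (Iso) holds, since $|ac|$ is finite and at least $|ab|/2$. But MP fails there for $\B(\alpha,b,\beta)$, where $b$ is a positive infinitesimal. \qed

\section{Geometric arithmetic}

We now work in $\EG^+$. We cannot quote the arithmetic of \cite{BE}. Its uniform perpendicular extends a segment twice in succession, and in our first model the result of the first extension need not be positive.

\subsection{Laying off segments}

By (Ext), a segment congruent to a positive segment is positive. If $a\#b$, we can lay off any length from $a$ along the line $ab$, in either direction. To go away from $b$, extend $ba$. To go toward $b$, first get $b'$ with $\B(b,a,b')$ and then extend $b'a$.

\begin{lemma}\label{basic}
$\EG^+$ proves the following.
\begin{enumerate}
\item[(a)] $\B(a,b,c)$ is equivalent to $\T(a,b,c)\land a\#b\land b\#c$.
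\item[(b)] If $a\#b$ and $r,s$ are lengths with $|r-s|\le|ab|\le r+s$, there is $e$ with $|ae|=r$ and $|be|=s$.
\item[(c)] If $a\#b$ and $|ab|\le|cd|$, then $c\#d$.
\item[(d)] Let $a\#b$ and $c\#b$. Lay off unit segments $bu$ toward $a$, $bu'$ away from $a$, and $bv$ toward $c$. If $u\#v$ and $u'\#v$, then $0<abc<\pi$. In particular this holds if the angle is $60^\circ$.
\end{enumerate}
\end{lemma}

\pf (a) The forward implication is clear. Conversely, (Ext) gives $e$ with $\B(a,b,e)$ and $be\equiv bc$, and then $e=c$.

(b) Lay off $r$ from $a$, to $p$ toward $b$ and to $q$ away from $b$. Lay off $s$ from $b$, to $u$ toward $a$ and to $v$ away from $a$. Then $\T(u,b,v)$, $\T(u,p,v)$ and $\T(b,u,q)$, so (CC) applies.

(c) Use (b) with $r=s=|cd|$. By (Iso), $a\#e$, and $ae\equiv cd$.

(d) By (a), $u$ and $v$ are on the rays $ba$ and $bc$, and $\B(a,b,u')$. So $abc$ and $u'bc$ are apex angles. For $60^\circ$, the distances $|uv|$ and $|u'v|$ are $1$ and $\sqrt3$, and (c) applies. \qed

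\subsection{Numbers and coordinates}

Call a number $x$ {\em positive} if $x\ge0$ and $\alpha\#x$. Each length $|ab|$ is a number, obtained by laying it off from $\alpha$. In particular we have $|x|$.

\begin{lemma}\label{arith}
$\EG^+$ proves the following.
\begin{enumerate}
\item[(a)] Numbers can be added, subtracted and multiplied, and they form a $\Q$-algebra.
\item[(b)] A number $x\ge0$ is positive if and only if it is invertible.
\item[(c)] Every $x\ge0$ has a non-negative square root.
\item[(d)] If $a\#b$, any number can be laid off as a signed distance from $a$ toward $b$.
\end{enumerate}
In $\EG_2^+$, every point has a pair of coordinates, and every pair of numbers is the pair of coordinates of a point.
\end{lemma}

\pf {\em Addition.} Two layings-off produce $o=-1-|x|$. Since $|ox|\ge1$, we have $o\#x$. So any length can be laid off from $x$, to the right or to the left. Put $z=y+|y|$, which is a length. Then $x+y=(x+z)-|y|$ and $-y=|y|-z$ exist. For (d), to lay off $t$ from $a$, first go a distance $|t|+1$ away from $b$. The point reached is distinct from $a$, and from it we go the distance $t+|t|+1$ toward $a$.

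{\em Third proportionals.} Let $u,w$ be positive and put $x=u+w$. Take $p,q$ at signed distances $x,-x$ from $\alpha$ on the line $\alpha\beta$, and $r,s$ likewise on $\alpha\gamma$. The angle $pqs$ is $60^\circ$, and $|pr|=|qs|=x$ and $|qr|=\sqrt3\,x$. The length $\sqrt3\,u$ is available, as the distance between the points at $-u$ on $\alpha\beta$ and at $u$ on $\alpha\gamma$. Lay it off from $q$ toward $r$, reaching $a$. Then $|ar|=\sqrt3\,w$. By Lemma~\ref{basic}, the hypotheses of (E5) hold with $t=\alpha$. The resulting point $e$ satisfies $|qe|=xu/w=u+u^2/w$. Thus $u^2/w$ exists.

In particular, positive numbers have inverses, squares and halves. For arbitrary $x$ put $c=1+|x|$, so that $c$ and $c\pm x$ are positive. The identities
\[\frac x2=\frac{c+x}2-\frac c2,\qquad x^2=\frac{(c+x)^2+(c-x)^2}2-c^2,\qquad xy=\frac{(x+y)^2-x^2-y^2}2\]
now give (a).

{\em Invertible numbers are positive.} Let $x\ge0$ and $xy=1$, and put $v=1+y$, which is positive. Take $p,a$ on the ray $\alpha\beta$ at distances $1+v$ and $2+v$ from $\alpha$. Take $q,b$ on the ray $\alpha\gamma$ at distances $1$ and $1+v$. Then (IP), with $c=\alpha$, gives $z$ on $aq$ with $\B(p,z,b)$. By Menelaus's theorem, $|pz|/|zb|=1/(v(2+v))$. Since $|pb|=1+v$, we get $|pz|=1/(2+y)\le x$. As $p\#z$, Lemma~\ref{basic}(c) shows that $x$ is positive. This proves (b).

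{\em Square roots.} Put $\lambda=1+x$, $a=(\lambda-x/\lambda)/2$ and $r=(\lambda+x/\lambda)/2$. Then $1/2\le a\le r$. Lemma~\ref{basic}(b) gives a point $e$ at distance $r$ from both $a$ and $-a$, and $|\alpha e|^2=r^2-a^2=x$.

{\em Coordinates.} In the plane, the coordinates of $p$ are
\[X(p)=\frac{1+|p\alpha|^2-|p\beta|^2}2,\qquad Y(p)=\frac{1+|p\alpha|^2-|p\gamma|^2-X(p)}{\sqrt3}.\]
Given $x,y$, take $e$ at distance $2$ from both $x-1$ and $x+1$. Then $X(e)=x$, $Y(e)^2=3$ and $e\#x$. Laying off $yY(e)/\sqrt3$ from $x$ toward $e$ gives the point $(x,y)$. \qed

\section{$\EG^+$ is strong enough}

Everything in this section also holds for $\EG_2^+$, with the same proofs, on replacing ``every $\R^N$'' by ``$\R^2$''.

\subsection{Theorems}

We shall often use the fact that a continuous semialgebraic function on a {\em closed} semialgebraic set is bounded by a polynomial \cite[Proposition~2.6.2]{BCR}. We call this {\em polynomial growth}.

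\begin{lemma}\label{units}
Let $\varphi$ be a description and $f$ a polynomial over $\Q$ in the distances between given points. Suppose that $\varphi$ implies $f\ne0$ in every $\R^N$. Then $\EG^+$ proves that $\varphi$ implies that $f$ is invertible.
\end{lemma}

\pf We may assume that $\varphi$ is a conjunction of facts about points $x_1,\dots,x_n$ and the frame. Replace each $\B(a,b,c)$ by $\T(a,b,c)$, together with equations saying that two new numbers $w_j$ are the inverses of $|ab|$ and $|bc|$. By Lemma~\ref{arith}, $\EG^+$ proves that these numbers exist.

Take $N=n+2$, which accommodates any such configuration. The tuples $(x,w)$ satisfying the new conditions form a closed semialgebraic set, on which $1/f^2$ is continuous. So for some positive integers $c,k$ we have $f^2g\ge1$ on this set, where
\[g=c\Bigl(1+\sum|\alpha x_i|^2+\sum w_j^2\Bigr)^k.\]
By Lemma~\ref{classical} this inequality is provable from the conditions. Then $f^2g$ is positive by Lemma~\ref{basic}(c), so it is invertible, and so is $f$. \qed

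\begin{theorem}\label{true}
Let $\varphi$ be a description and $\psi$ a conjunction of atoms. Then $\EG^+$ proves $\varphi\to\psi$ if and only if it is true in every $\R^N$.
\end{theorem}

\pf Provable statements are true. For the converse we may assume that $\psi$ is one atom. Closed facts are covered by Lemma~\ref{classical}. For $a\#b$, use Lemma~\ref{units} with $f=|ab|$, and Lemma~\ref{arith}(b). For $\B$, use Lemma~\ref{basic}(a). For $0<abc<\pi$, we first get $a\#b$ and $c\#b$. Construct $u,u',v$ as in Lemma~\ref{basic}(d) and add their defining facts to $\varphi$. Now $u\ne v$ and $u'\ne v$ follow in every $\R^N$, so $u\#v$ and $u'\#v$ are provable. \qed

\subsection{Eliminating Markov's principle}

The {\em admissible} formulas are generated from atomic formulas and negations of formulas without $\forall$ by the operations $\land,\lor,\exists,\forall$, and by forming $\varphi\to\theta$, where $\varphi$ is a description and $\theta$ is admissible. They include all descriptions, and the non-Markovian interpretations of all formulas of Euclidean form.

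\begin{theorem}\label{transfer}
Every admissible sentence provable in $\EG+\MP$ is provable in $\EG^+$.
\end{theorem}

\rk With Theorem~\ref{weak}, this shows that a theory containing EG satisfies the transfer principle if and only if it proves (Iso). The restriction on antecedents cannot be dropped: $a\ne b\to a\#b$ fails in the second model of Theorem~\ref{weak}.
\medskip

\pf Consider pairs $(X,\Delta)$, where $X$ is a countable set of constants containing the frame, drawn from a fixed uncountable supply, and $\Delta$ is a set of facts about $X$ having a classical model of EG. Write $\Delta\vdash\theta$ for provability from $\EG^+$ and $\Delta$.

Call the pair {\em saturated} if, whenever $\Delta$ proves the hypothesis of an existential axiom for constants in $X$, the facts in its conclusion belong to $\Delta$ for some witnesses in $X$. Adding witnesses in $\omega$ steps extends any pair to a saturated one. This extension is conservative, both intuitionistically and classically.

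Form a Kripke model whose non-terminal nodes are the saturated pairs, ordered by inclusion, with domain $X$ at $(X,\Delta)$. Its terminal nodes are the countable classical models with some constants interpreted. Such a model lies above $(X,\Delta)$ if it interprets $X$ and satisfies $\Delta$, and the transition map is the interpretation. An atomic formula, equality included, is forced at a node when it is true at all terminal nodes above it. Every node has a terminal node above it, so the same criterion holds for negations. Consequently MP is forced, as is every axiom whose conclusion is atomic or a negation.

We claim that if $(X,\Delta)$ forces an admissible $\theta$, then $\Delta\vdash\theta$. If $\theta$ is atomic or a negation, it holds in all classical models of $\Delta$, and so, by compactness, in those of a finite part of $\Delta$. Theorem~\ref{true} or Lemma~\ref{classical} then applies. The induction steps for $\land,\lor,\exists$ are immediate. For $\forall x\,\theta(x)$, add a new constant $c$ and saturate. The resulting node forces $\theta(c)$, so it proves $\theta(c)$, and by conservativity so does $\Delta$.

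For $\varphi\to\theta$, it suffices to treat each disjunct of $\varphi$ separately. Let $\Delta'$ be its facts, with new constants for its quantified variables. If $\Delta\cup\Delta'$ has no classical model, it is inconsistent in EG, by compactness and Lemma~\ref{classical}. Otherwise its saturation forces $\varphi$, hence $\theta$, and so $\Delta\cup\Delta'\vdash\theta$. This establishes the claim.

Now the existential axioms are forced. Their hypotheses are admissible, so when forced they are provable, and saturation provides the witnesses. Thus the model satisfies $\EG+\MP$. Apply the claim to a saturation of the empty set of facts, and use conservativity once more. \qed

\section{Uniform constructions}

\subsection{Which problems can be solved?}

A {\em problem} is the universal closure of a formula $\varphi(x)\to\exists y\,\psi(x,y)$, where $\varphi$ and $\psi$ are conjunctions of atoms, which may mention $\alpha$ and $\beta$. Passing to coordinates in the real plane, let $S\subseteq\R^n$ be the set of {\em data} $x$ satisfying $\varphi$. A {\em solution} is a map $h:S\to\R^m$ such that $\psi(x,h(x))$ holds for all $x\in S$.

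\begin{definition}
$U(S)$ is the smallest ring of functions on $S$ that contains $\Q[x]$, the square root of each of its non-negative members, and the inverse of each of its nowhere vanishing members.

An algebraic set $Z\subseteq\C^n\times\C^r$ defined over $\Q$ is {\em quadratic} if, for every $(x,z)\in Z$, the field $\Q(x,z)$ lies in a tower of quadratic extensions of $\Q(x)$.
\end{definition}

The members of $U(S)$ are the constructions that make no case distinction. They are continuous, and $U(S)$ is closed under $|f|=\sqrt{f^2}$, hence under max and min. In a quadratic set, by contrast, the way $z$ is constructed may vary arbitrarily from point to point.

\begin{theorem}\label{main}
For any problem, the following are equivalent.
\begin{enumerate}
\item[(i)] It is provable in $\EG_2^+$.
\item[(ii)] It is provable in $\EG_2+\MP$.
\item[(iii)] It has a solution whose coordinates lie in $U(S)$.
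\item[(iv)] There are a continuous solution $h$, a continuous map $k:S\to\R^l$, and a quadratic set containing $(x,h(x),k(x))$ for all $x\in S$.
\end{enumerate}
\end{theorem}

\rk The step from (ii) to (iii) is essentially Beeson's \cite{B15}. The restriction to the plane is needed. Without it, (CC) still provides an equilateral triangle on every unit segment $\alpha b$. In $\R^3$ its apex cannot depend continuously on $b$, since the sphere has no nowhere vanishing tangent field.
\medskip

\pf By Theorem~\ref{weak}, (i) implies (ii).

Assume (ii), and that $S$ is not empty. Take the Kripke model with root $U(S)^2$ and one terminal node $\R^2$ for each $x\in S$, the transition being evaluation at $x$. Force an atomic formula at the root when it is true at every $x$. As in the last proof, MP and the non-existential axioms are forced. The witnesses for the existential axioms are given by Cramer's rule and the quadratic formula. The denominators are lengths of positive segments and determinants of transversal lines, which vanish nowhere, and the radicands are non-negative. So the witnesses lie in $U(S)^2$. With MP, each atom is equivalent to an atomic formula or a negation. Hence the coordinate functions force $\varphi$, and the witnesses for $\psi$ give (iii).

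Assume (iii), and argue in $\EG_2^+$ from $\varphi$. Form the coordinates of the data and carry out the operations that define the solution, one at a time. After each step, add to $\varphi$ the closed facts that determine the new number. Each radicand is non-negative by Lemma~\ref{classical}, and each denominator is invertible by Lemma~\ref{units}, so Lemma~\ref{arith} lets us continue. At the end, construct the points with the computed coordinates. They satisfy $\psi$ by Theorem~\ref{true}. This gives (i).

To get (iv) from (iii), list all intermediate values $z_1,z_2,\dots$ of the construction. Each satisfies an equation $z_j=P$, $z_j^2=P$ or $z_jP=1$, where $P$ is a polynomial in $x$ and the earlier values. These equations define a quadratic set. Finally, (iv) implies (iii) by Lemma~\ref{cases} below. \qed

\subsection{Eliminating case distinctions}

The set $S$ is the part of a closed semialgebraic set on which some polynomial $P$ is nonzero. Adding $1/P$ as a coordinate makes $S$ closed, does not change $U(S)$, and preserves (iv). So we assume from now on that $S$ is closed. All semialgebraic sets and functions will be defined over $\Q$, and can therefore be evaluated in any real closed field $K$.

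For $\xi\in S(K)$, put $D=\Q[\xi]$ and $U_\xi=\{f(\xi):f\in U(S)\}$. Let $\O$ be the convex hull of $D$ in $K$. It is a valuation ring, with maximal ideal $\m$. By polynomial growth, every continuous semialgebraic function on $S$ has its value at $\xi$ in $\O$. Call a subring $R$ of a field $L$ {\em root-closed} in $L$ if $g\in L$ and $g^2\in R$ imply $g\in R$. We note three properties of $U_\xi$.
\begin{enumerate}
\item[(U1)] It is root-closed in $K$. For if $g^2=f(\xi)$, then $g=\pm\sqrt{|f|}(\xi)$.
\item[(U2)] Its elements outside $\m$ are invertible in it. For if $f(\xi)\notin\m$, then $(fP)^2\ge1$ at $\xi$ for some polynomial $P$, and $1/f$ agrees at $\xi$ with $fP^2/\max(1,f^2P^2)$.
\item[(U3)] Its elements arise from $D$ by ring operations, square roots, and inversion of units of $\O$. For if $f\in U(S)$ vanishes nowhere, both $f(\xi)$ and $1/f(\xi)$ lie in $\O$.
\end{enumerate}

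\begin{lemma}\label{glue}
Let $h:S\to\R$ be continuous and semialgebraic. Then $h\in U(S)$ if and only if $h(\xi)\in U_\xi$ for all $K$ and all $\xi\in S(K)$.
\end{lemma}

\pf Necessity is clear. Conversely, the compactness theorem gives $f_1,\dots,f_r\in U(S)$ such that the closed sets $S_i=\{h=f_i\}$ cover $S$. By the finiteness theorem \cite{delzell}, each $S_i$ is a finite union of sets $\bigcap_k\{P_{jk}\ge0\}$, with $P_{jk}\in\Q[x]$. So $S_i$ is the zero set of
\[\delta_i=\min_j\sum_k\max(0,-P_{jk})\in U(S).\]
By \L ojasiewicz's inequality \cite[Theorem~2.6.6]{BCR}, $(h-f_i)^N$ is a continuous semialgebraic multiple of $\delta_i$ for large $N$. Take $N$ to be a power of $2$. Polynomial growth gives a positive polynomial $g$ over $\Q$ with $|h-f_i|^N\le g\delta_i$. The function $f_i+(g\delta_i)^{1/N}$ lies in $U(S)$, is at least $h$ everywhere, and equals $h$ on $S_i$. Hence $h$ is the minimum of these functions. \qed

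We use Zariski's main theorem in the following form \cite[Tag 00QB]{stacks}. Let $A_0$ be a quasi-finite algebra of finite type over $D$. There is a finite subalgebra $A$ such that every prime of $A_0$ avoids some $f\in A$ with $A_f=(A_0)_f$.

\begin{lemma}\label{cases}
If $h:S\to\R^r$ is continuous and its graph lies in a quadratic set $Z$, then its coordinates lie in $U(S)$.
\end{lemma}

\pf The fibers of $Z$ over $\C^n$ are finite, since an infinite fiber over $x$ would contain a point transcendental over $\Q(x)$. By cell decomposition, $S$ is a finite union of connected cells over which $Z(\R)$ is a disjoint union of continuous semialgebraic graphs. On each cell $h$ follows one graph, so $h$ is semialgebraic. By Lemma~\ref{glue}, it suffices to show that $A_0=D[h(\xi)]$ lies in $U_\xi$ for each $\xi$.

The quotient of $A_0$ by any prime embeds in $\C$ and so gives a point of $Z$. Its fraction field therefore lies in a tower of quadratic extensions of the corresponding residue field of $D$. In particular $A_0$ is quasi-finite over $D$. Choose a finite subalgebra $A$, and $f\in A\setminus\m$, with $A_f=(A_0)_f$. Put
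\[C=A\cap U_\xi,\qquad \mathfrak c=\{c\in A:cA\subseteq C\}.\]
It is enough to prove $\mathfrak c\not\subseteq\m$. For then (U2) gives $A\subseteq U_\xi$, and then $A_0\subseteq A_f\subseteq U_\xi$.

By (U1) and completing the square, we have
\[g\in A,\quad s\in C,\quad g^2-sg\in C\quad\Longrightarrow\quad g\in C.\tag{$*$}\]
If $g^2\in\mathfrak c$, then $(gb)^2\in C$ for all $b\in A$, so $g\in\mathfrak c$. Thus $\mathfrak c$ is a radical ideal of $A$.

Suppose $\mathfrak c\subseteq\m$. Write $\mathfrak c=\p\cap\mathfrak a$, where $\p\subseteq\m$ is a minimal prime over $\mathfrak c$ and $\mathfrak a$ is the intersection of the others (or $A$, if there are none). Let bars denote reduction modulo $\p$. The ideal $\bar{\mathfrak a}$ is nonzero and $\bar A$ is integral over $\bar C$, so $\bar{\mathfrak a}$ contains a nonzero element of $\bar C$. Choose $g\in\mathfrak a$ and $s\in C$ with $\bar g=\bar s\ne0$. Then $g^2-sg\in\mathfrak c$, so $(*)$ applies. We now have
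\[g\in C\setminus\p,\qquad g\p\subseteq\mathfrak c.\]

Let $\kappa\subseteq\kappa'$ be the fraction fields of $\bar C$ and $\bar A$. Since $f\notin\p$, the field $\kappa'$ is a residue field of $A_0$. So its Galois closure over $\kappa$ has a $2$-group as Galois group. If $\kappa'\ne\kappa$, it follows that $\kappa'$ contains a quadratic extension of $\kappa$. Clearing denominators gives $b\in A$ and $t\in C$ with $\bar b\notin\kappa$ and $b^2-t\in\p$. Then
\[(gb)^2=g^2t+g^2(b^2-t)\in C.\]
So $gb\in C$, which contradicts $\bar b\notin\kappa$.

Hence $\kappa'=\kappa$. As $A$ is finite over $C$, some $d\in C\setminus\p$ satisfies $dA\subseteq C+\p$. Then $gdA\subseteq C$, so $gd\in\mathfrak c\subseteq\p$. This is a contradiction. \qed

\subsection{When is a classical proof enough?}

If the data are restricted only by non-degeneracy conditions, it is not necessary to examine the complex points one by one.

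\begin{corollary}
Let the hypothesis of a problem consist of atoms $a\#b$ and $0<abc<\pi$. Suppose the problem is provable classically and has a unique solution $h$, which is continuous. Suppose also that the graph of $h$ lies in a set $\{F_1=\dots=F_r=0,\ P\ne0\}$, defined over $\Q$, with finitely many complex points over each $x\in\C^n$. Then the problem is provable in $\EG_2^+$.
\end{corollary}

\rk The last hypothesis holds whenever $h$ solves a square system of polynomial equations whose Jacobian determinant $P$ does not vanish on the graph.
\medskip

\pf Here we regard $S$ in its original form, as an open subset of $\R^n$. Adjoin $1/P$ to $h$, so that the graph lies in an algebraic set with finite fibers. Let $Z$ be the Zariski closure over $\Q$ of the points $(x,h(x))$ for which $x$ has algebraically independent coordinates. By continuity, $Z$ contains the graph. We show that $Z$ is quadratic.

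Each component $V$ of $Z$ contains one of these points and has dimension at most $n$, so that point is generic on $V$. The problem holds in the plane over the Euclidean closure of $\Q(x)$ in $\R$. By uniqueness, the function field of $V$ lies in a Galois extension $L$ of $\Q(x)$ whose group $G$ is a $2$-group.

Let $A$ be the integral closure of $\Q[x]$ in $L$. The ring $A\cdot\Q[V]$ is integral over $\Q[V]$, and it is quasi-finite and birational over the normal ring $A$. By Zariski's main theorem its spectrum is an open subscheme of that of $A$. So each residue field of $\Q[V]$ is contained in one of $A$. The residue extensions of $A$ over $\Q[x]$ are Galois, with groups that are subquotients of $G$ \cite[V, \S2, Theorem~2]{bourbaki}. Hence $Z$ is quadratic, and Theorem~\ref{main} applies. \qed

To prove that a problem is {\em not} solvable, we need to know $U_\xi$ exactly.

\begin{lemma}\label{local}
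Let $L$ be a field with $D\subseteq L\subseteq K$. Let $C$ be the smallest root-closed subring of $L$ containing $D$, and put $\q=C\cap\m$. Then $U_\xi\cap L=C_\q$.
\end{lemma}

\pf By (U1) and (U2), $C_\q\subseteq U_\xi$. Call $(L',R)$ {\em good} if $L\subseteq L'\subseteq K$, the ring $R\subseteq\O$ is root-closed in $L'$, the elements of $R\setminus\m$ are invertible in $R$, and $R\cap L=C_\q$. Localization preserves root-closedness, since $g^2=a/s$ gives $(gs)^2=as$. So $(L,C_\q)$ is good. By (U3), it suffices to show that a good pair can be enlarged so as to contain $\sqrt d$, for any $d\ge0$ in $R$. We may assume $\sqrt d\notin L'$.

Put $M=\{r\in L'\sqrt d:r^2\in R\}$. If $r,r'\in M$, then $rr'\in L'$ has its square in $R$, so $rr'\in R$. It follows that $M$ is an $R$-module and that $R'=R\oplus M$ is a subring of $\O$.

Suppose $(t+r)^2\in R'$, with $t\in L'$ and $r\in L'\sqrt d$. Then $t^2+r^2$ and $t^2r^2$ lie in $R$. So does $(t^2-r^2)^2$, hence $t^2-r^2$, hence $t^2$ and $r^2$. Thus $t+r\in R'$. So $R'$ is root-closed in $L'(\sqrt d)$, as is its localization $R''$ at $R'\cap\m$.

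Finally let $u\in R''\cap L'$, say $u(t+r)\in R'$ with $t+r\in R'\setminus\m$. Then $ut$ and $u^2r^2$ lie in $R$. One of $t$ and $r^2$ is a unit of $R$, and in either case $u\in R$. So $(L'(\sqrt d),R'')$ is good. \qed

We can now answer the question in the introduction. The problem below asks, given two radii $oa$ and $ob$ of a possibly null circle, for the mirror image of $b$ in $oa$.

\begin{theorem}\label{mirror}
The problem
\[oa\equiv ob\ \to\ \exists y,z\,\bigl(oy\equiv ob\land ay\equiv ab\land\T(b,z,y)\land bz\equiv zy\land\Col(o,a,z)\bigr)\]
is provable classically and has a unique solution, which is continuous. It is not provable in $\EG_2+\MP$.
\end{theorem}

\pf If $o\ne a$, the conditions say that $y$ is the mirror image of $b$ and $z$ is the midpoint of $by$. If $o=a$, they say that $y=z=o$. The solution is continuous at the latter data because $|oy|=|oa|$.

Let $s,t$ be algebraically independent infinitesimals, and let $\xi$ be the datum $o=(0,0)$, $a=(s,t)$, $b=(s,-t)$. Take $L=\Q(s,t)$. Since $D=\Q[s,t]$ is integrally closed, $C=D$, and $\q=(s,t)$. The first coordinate of $y$ is $(s^3-3st^2)/(s^2+t^2)$, which is not in $C_\q$. By Lemma~\ref{local}, condition (iii) of Theorem~\ref{main} fails. \qed

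\section{Can provability be decided?}

\subsection{Problems with a unique solution}

\begin{theorem}\label{decide}
There is an algorithm that, given a problem with at most one solution for each datum, decides whether it is provable in $\EG_2^+$.
\end{theorem}

\rk We use Tarski's decision procedure, and the standard algorithms over $\Q$ for normalization, associated primes, ideal quotients and factorization \cite{GP}.
\medskip

\pf Check first that a solution exists and is continuous. By Theorem~\ref{main}, it remains to decide, for each coordinate $h$ of the solution, whether $h\in U(S)$. We test the condition of Lemma~\ref{glue} on the graph of $h$, by descending induction on dimension.

Let $\Gamma$ be a cell in the graph. After subdividing, we may assume that it lies in an irreducible variety $V$ over $\Q$ of the same dimension. Call $(\xi,\eta)\in\Gamma(K)$ {\em generic} if it lies on no proper subvariety of $V$. For all generic points, $L=\Q(\xi,\eta)$ is the function field of $V$. The rings $D$ and $C$ of Lemma~\ref{local} are then the same for all of them.

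{\em Computing $C$.} The field $L$ is finite over $\Q(\xi)$, so the integral closure $A$ of $D$ in $L$ is a finite $D$-module. Starting with $C_0=D$, repeatedly adjoin some $g\in A\setminus C_0$ with $g^2\in C_0$. This process stops, and it stops at $C$. We need only decide whether such a $g$ exists, since it can then be found by search.

For each associated prime $\p$ of the $C_0$-module $A/C_0$, put $E=\{b\in A:b\p\subseteq\p\}$ and let $\kappa$ be the fraction field of $C_0/\p$. We claim that $g$ exists if and only if one of the finite $\kappa$-algebras $(E/\p)\otimes\kappa$ contains an element outside $\kappa$ whose square is in $\kappa$. Given such an element, clearing denominators produces $g$.

Conversely, given $g$, multiply it by an element of $C_0$ so that its annihilator in $A/C_0$ is an associated prime $\p$. For $c\in\p$ we have $cg\in C_0$ and $(cg)^2\in\p$, so $cg\in\p$. Thus $g\in E$. Its image is outside $\kappa$, because its annihilator is exactly $\p$. This proves the claim.

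A finite $\kappa$-algebra contains such an element exactly when it is not a field or contains a quadratic field extension of $\kappa$. Indeed, if it is not a field, it has a nonzero element of square zero, or a non-trivial idempotent $e$, in which case $2e-1$ serves. This condition is decidable.

{\em Testing the generic points.} Compute generators $c_i$ of $\{c\in C:c\eta\in C\}$ and put $\sigma=\sum c_i^2$. By Lemma~\ref{local}, $\eta\in U_\xi$ if and only if $\sigma(\xi,\eta)\notin\m$. Remove from $\Gamma$ the zeros of the denominators of the $c_i$, which form a set of lower dimension. We claim that all generic points pass this test if and only if $\sigma$ is bounded away from zero on every bounded subset of $\Gamma$. The latter condition is decidable.

If it holds, the supremum of $1/\sigma$ within distance $r$ of the origin is a finite semialgebraic function of $r$. It is bounded by a polynomial, so $1/\sigma(\xi,\eta)\in\O$. If it fails, then inside some fixed ball every set $\{\sigma<\varepsilon\}$ contains a non-empty open part of $\Gamma$, which is Zariski dense in $V$. The compactness theorem gives a finite generic point with $\sigma$ infinitesimal, and that point fails the test.

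If the test fails, then $h\notin U(S)$. If it succeeds, compactness gives finitely many members of $U(S)$ whose graphs cover $\Gamma$, except for a set of lower dimension. We find them by search, and continue with the uncovered points. If every test succeeds, then $h\in U(S)$ by Lemma~\ref{glue}. \qed

\subsection{Problems in general}

We use the following theorem of \v Cadek, Kr\v c\'al, Matou\v sek, Vok\v r\'{\i}nek and Wagner \cite[Theorem~1.1(a)]{CKMVW}. For a fixed triangulated $2$-sphere $Y$, no algorithm decides, given finite simplicial complexes $X_0\subseteq X$ and a simplicial map $f:X_0\to Y$, whether $f$ extends continuously to $X$.

\begin{theorem}\label{undecide}
For each of the theories $\EG^+$, $\EG_2^+$, $\EG+\MP$ and $\EG_2+\MP$, it is undecidable whether a problem is provable. This remains so for problems known to be provable classically.
\end{theorem}

\pf We first express arithmetic by atoms. Include among the data two points $\beta'$ and $\iota$ with
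\[\T(\beta,\alpha,\beta'),\quad\alpha\beta'\equiv\alpha\beta,\quad\alpha\iota\equiv\alpha\beta,\quad\iota\beta\equiv\iota\beta'.\]
For numbers $x,y,z$, the relation $x\ge0$ is expressed by $\T(\beta',\alpha,x)$, and $x\ne0$ by $\alpha\#x$. With an auxiliary point $c$, we express
\begin{align*}
z=x+y\quad&\text{by}\quad\T(x,c,y)\land xc\equiv cy\land\T(\alpha,c,z)\land\alpha c\equiv cz,\\
z=(1+x^2)/2\quad&\text{by}\quad\Col(\alpha,\iota,c)\land cx\equiv c\iota\land\T(\beta',\alpha,z)\land\alpha z\equiv cx.
\end{align*}
These suffice to express any polynomial over $\Q$. Each auxiliary point lies on $\alpha\beta$ or $\alpha\iota$, at a signed distance from $\alpha$ that is a polynomial in the given numbers.

Realize $Y$ as the boundary of a convex polytope in $\R^3$ with rational vertices and the origin inside. Realize $X$ as a subcomplex of a standard simplex. It is then defined by $x_i\ge0$, $\sum x_i=1$, and the vanishing of some monomials. Let $g$ be the linear map that agrees with $f$ at the vertices of $X_0$ and is zero at the other vertices. Put $\delta=\sum_\tau\prod_{i\in\tau}x_i$, where $\tau$ runs over the simplices of $X$ not in $X_0$. On $X$, the zero set of $\delta$ is $X_0$. Consider the problem
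\[x\in X\ \to\ \exists y_1,y_2,y_3\ \ |g(x)+\delta(x)y|^2\ne0,\]
with the auxiliary points for the hypothesis counted among the data. It is provable classically, by the cases $\delta=0$ and $\delta\ne0$.

If it is provable in any of the four theories, it is provable in $\EG_2+\MP$, so it has a continuous solution. Fixing $\iota=(0,1)$, we obtain a continuous $y$ on $X$. The radial projection of $g+\delta y$ to $Y$ extends $f$.

Conversely, let $F$ extend $f$. Since $F-g$ vanishes on $X_0$, it is the uniform limit of $(F-g)\delta^2/(\delta^2+\varepsilon)$ as $\varepsilon\to0$. By the Weierstrass theorem, it is a uniform limit of maps $\delta y$ with $y$ polynomial over $\Q$. As $|F|$ has a positive minimum, some such $y$ makes $g+\delta y$ nowhere zero on $X$. In $\EG^+$ we can compute this $y$ and lay off the auxiliary points, by Lemma~\ref{arith}. The conclusion then follows by Theorem~\ref{true}. So the problem is provable in all four theories.

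Thus provability is equivalent to the extendability of $f$. \qed

\section{Conclusions}

Beeson's thesis that Euclid does not need Markov's principle is correct once one axiom is added, and for the transfer principle that axiom is unavoidable. We have not determined which individual propositions of the {\em Elements} survive in EG without it.

In $\EG^+$, Euclid's theorems are provable as soon as they are true, in any dimension. His plane problems are provable exactly when they have a solution that is continuous over the reals and constructible over the complex numbers, in the sense of Theorem~\ref{main}. Neither requirement involves Markov's principle. They are the cost of giving up argument by cases. Whether they can be met is decidable when the data determine the answer. When they do not, the continuity requirement alone makes the question undecidable.

\end{document}
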